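\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\hB}{\hat{B}}
\begin{document}
\title[Bach-flat metrics and rounded volumes]{Bach-flat ALE metrics and rounded volumes of annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Tian and Viaclovsky that a complete,
scalar-flat, Bach-flat $4$-manifold with finite $L^2$ curvature and finite
Sobolev constant has Euclidean volume growth and finitely many asymptotically
locally Euclidean ends. The main step is a volume estimate for noncollapsed
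manifolds with curvature $o(r^{-2})$, which we obtain by rounding the volumes
of almost conical annuli to a finite set of values. No assumption on the first
Betti number is needed.
\end{abstract}
\maketitle

\section{Introduction}

A metric on a $4$-manifold is Bach-flat if it is critical for the Weyl energy
$\int |W|^2 dV$, that is, if
\begin{align}
\label{bach}
\nabla^k \nabla^l W_{ikjl} + \frac12 R^{kl} W_{ikjl} = 0.
\end{align}
Einstein metrics and anti-self-dual metrics are examples \cite{Besse}.
Complete scalar-flat solutions of (\ref{bach}) appear as rescaled limits of
degenerating compact ones, so one wants to know their structure at infinity.

Let $\Gamma \subset O(n)$ be a finite group acting freely on $S^{n-1}$.
If $n$ is even, this forces $\Gamma \subset SO(n)$. An end is
{\em asymptotically locally Euclidean (ALE) of order $0$} if it is
diffeomorphic to $\{\xi \in \R^n : |\xi| > R\}/\Gamma$ for such a group, with
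\begin{align}
\label{ale}
\partial^k (g_{ij} - \delta_{ij}) = o(|\xi|^{-k})
\quad \mbox{for all } k \geq 0.
\end{align}
It is ALE of order $0$ {\em in $C^{1,\alpha}$} if, in place of (\ref{ale}),
the scale-invariant $C^{1,\alpha}$ norm of $g_{ij} - \delta_{ij}$ on
$\{r < |\xi| < 2r\}$ tends to zero as $r \to \infty$.

Throughout, $(X,g)$ is complete, connected and noncompact, $p \in X$ is a base
point, $\rho = d(p,\cdot)$, and $S(r) = \{\rho = r\}$. In dimension $4$, the
Sobolev constant $C_S$ is the least constant such that
$\Vert f \Vert_{L^4} \leq C_S \Vert \nabla f \Vert_{L^2}$ for all compactly
supported Lipschitz functions $f$.

\begin{theorem}
\label{main}
Let $(X^4,g)$ be Bach-flat and scalar-flat, with
$\int_X |Rm|^2 dV < \infty$ and $C_S < \infty$. Then
\begin{align}
\label{alldecay}
\sup_{S(r)} |\nabla^k Rm| = o(r^{-2-k}) \quad \mbox{for all } k \geq 0,
\end{align}
and $Vol(B(p,r)) \leq C r^4$ for some constant $C$. Moreover, $X$ has finitely
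many ends, each of which is ALE of order $0$.
\end{theorem}

This is \cite[Theorem 1.1]{TV05}, where the conclusions after (\ref{alldecay})
were obtained under the further hypothesis $b_1(X) < \infty$. For Einstein
metrics \cite{And89}, \cite{BKN}, \cite{Tian}, the upper volume bound is
Bishop's inequality. In the present setting it is the main difficulty, and it
comes from the following theorem, in which no equation is assumed.

\begin{theorem}
\label{volume}
Let $n \geq 3$ and $0 < \alpha < 1$. Suppose that $(X^n,g)$ satisfies, for
some $v > 0$,
\begin{align}
\label{lower}
Vol(B(x,s)) &\geq v s^n \quad \mbox{for all } x \in X, \ s > 0,\\
\label{decay}
\sup_{S(r)} |Rm| &= o(r^{-2}).
\end{align}
Then $Vol(B(p,r)) \leq C r^n$ for some constant $C$, and $X$ has finitely many
ends, each ALE of order $0$ in $C^{1,\alpha}$. If in addition
\begin{align}
\label{higher}
\sup_{S(r)} |\nabla^k Rm| = O(r^{-2-k}) \quad \mbox{for all } k \geq 1,
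\end{align}
then each end is ALE of order $0$ in the sense of (\ref{ale}).
\end{theorem}

\begin{remark}
For $b_1(X) < \infty$ this is \cite[Theorem 1.2]{TV05}. We have made explicit
two restrictions which cannot be avoided. First, (\ref{ale}) implies
(\ref{higher}), which does not follow from (\ref{lower}) and (\ref{decay}).
Second, a surface whose metric is $dr^2 + (r \log r)^2 d\theta^2$ for large
$r$ shows that $n = 2$ must be excluded \cite[Remark 2.3]{And05}.
\end{remark}

The proof in \cite[Section 4]{TV05} selects a chain of annuli with the help of
the Betti number bound. It then integrates by parts using the rectifiability
of the cut locus, cuts annuli of large volume into pieces of controlled size,
and analyzes the developing map of a flat limit. In \cite{TV08} the Betti
number was removed from Theorem \ref{main} by adding to this argument a
finiteness theorem of Carron for $L^2$ harmonic forms. Anderson
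\cite[Theorem 2.2]{And05} has given a version of Theorem \ref{volume} with no
topological hypothesis, together with a formula for the asymptotic volume
ratio in terms of the numbers $1/|\Gamma|$. His argument also draws on the
structure theory of the cut locus. Volume bounds under other integral or
spectral conditions on the Ricci tensor are surveyed in \cite{Car20}.

Our contribution is therefore a proof, not a new statement. It needs none of
the steps just listed, and the idea is as follows. Let $a_j$ be the
scale-invariant volume of the shell $\{e^j < \rho < e^{j+1}\}$. Laplacian
comparison gives $a_{j+1} \leq (1 + o(1)) a_j$, but the errors need not be
summable. Where $X$ is far from conical, a definite amount of volume is lost,
and this outweighs the error. Where $X$ is almost conical, the volume of a
piece of a shell can increase only if it is close to a finite set of values,
coming from the volumes of spherical space forms. If we round it to that set,
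the error disappears. A count of the two kinds of pieces then shows that $a_j$
converges, and the rest follows from this.

The rounding and the count are, to our knowledge, new. The other ingredients
are known, and we include their proofs. Section \ref{regularity} follows the
point selection argument of Carron \cite{Car10}, which replaces the Moser
iteration of \cite{TV05}. The passage from almost equality in the Laplacian
comparison to a cone, by Bochner's formula, is used in \cite{TV05} and in
\cite{CC}. The gluing of annuli goes back to \cite{And89}, \cite{BKN},
\cite{Tian}. We do not treat the subsequent question of a positive order of
decay, for which see \cite[Theorem 1.3]{TV05}, \cite{Streets}, \cite{AV}.

The paper is organized as follows. Section \ref{critical} records what we need
from the Bach equation and the Sobolev inequality, and Section
\ref{regularity} deduces (\ref{decay}) and (\ref{higher}). The volume estimate
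is proved in Section \ref{growth}. In Section \ref{ends} we construct
coordinates at infinity and finish the proofs of both theorems.

\section{Critical metrics}
\label{critical}

Let $g$ be as in Theorem \ref{main}. Since the scalar curvature vanishes, the
Bianchi identity shows that $\nabla^k R_{kj} = 0$, and that
$\nabla^l W_{ikjl}$ is a nonzero constant multiple of
$\nabla_k R_{ij} - \nabla_i R_{kj}$. Commuting derivatives in
$\nabla^k \nabla_i R_{kj}$ turns (\ref{bach}) into
\begin{align}
\label{system}
\Delta Ric = Rm * Ric,
\end{align}
where $*$ denotes a linear combination of contractions. This is our only use
of the Bach equation. The Sobolev inequality enters only through the following
well-known fact (see \cite{Hebey}).

\begin{lemma}
\label{sobolev}
If $n = 4$ and $C_S < \infty$, then (\ref{lower}) holds with
$v = (4C_S)^{-4}$.
\end{lemma}
\begin{proof}
Put $\theta(s) = s^{-4} Vol(B(x,s))$. The test function
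$\max\{s - d(x,\cdot), 0\}$ gives
\begin{align*}
\frac{s}{2} Vol(B(x,s/2))^{1/4} \leq C_S Vol(B(x,s))^{1/2},
\end{align*}
that is, $\theta(s/2) \leq \theta(s)^2/v$. If $\theta(s) < v$, iteration
yields $\theta(2^{-k}s) \to 0$. This is impossible, because small balls are
almost Euclidean.
\end{proof}

\section{Local regularity}
\label{regularity}

We use the following standard result, valid in any dimension. Suppose that
(\ref{lower}) holds and that $|Rm| \leq 1$ on $B(x,1)$. Then the injectivity
radius at $x$ is at least $c(n,v) > 0$ \cite{CGT}. Consequently, for each
$q < \infty$, there are harmonic coordinates on a ball of radius $c(n,v,q)>0$
about $x$, in which $\frac12 \delta_{ij} \leq g_{ij} \leq 2\delta_{ij}$ and
$\Vert g_{ij} \Vert_{W^{2,q}} \leq C(n,v,q)$ \cite{JK}, \cite{And90}.

In the rest of this section $g$ is as in Theorem \ref{main}.

\begin{lemma}
\label{bootstrap}
If $|Rm| \leq s^{-2}$ on $B(x,s)$, then $|\nabla^k Rm| \leq C_k s^{-2-k}$ on
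$B(x,s/2)$, where $C_k \geq 1$ depends only on $k$ and $v$.
\end{lemma}
\begin{proof}
Scale so that $s = 1$, and take harmonic coordinates as above, with $q = 8$,
about any point of $B(x,1/2)$. The formula for the Ricci tensor and equation
(\ref{system}) read
\begin{align*}
g^{ab} \partial_a \partial_b g_{ij} &= -2R_{ij} + \partial g * \partial g,\\
g^{ab} \partial_a \partial_b R_{ij} &= \partial g * \partial Ric
+ (\partial^2 g + \partial g * \partial g) * Ric.
\end{align*}
Here $Ric$ and $\partial g$ are bounded, and $\partial^2 g$ is bounded in
$L^8$. The interior $L^8$ estimate for the second equation bounds $Ric$ in
$W^{2,8} \subset C^{1,1/2}$. Schauder estimates for the first equation then
bound $g$ in $C^{3,1/2}$. For $k \geq 3$, a $C^{k,1/2}$ bound on $g$ gives a
$C^{k,1/2}$ bound on $Ric$ by the second equation, and hence a $C^{k+2,1/2}$
bound on $g$ by the first, each on a smaller ball. The lemma follows by
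induction.
\end{proof}

\begin{proposition}
\label{curvature}
The metric $g$ satisfies (\ref{decay}) and (\ref{higher}).
\end{proposition}
\begin{proof}
Fix $0 < \theta \leq 1$, and suppose that $r^2 |Rm|(x) \geq 4\theta^2$, where
$r = \rho(x)$. Let $y$ maximize $(r/2 - d(x,\cdot))^2 |Rm|$ on $B(x,r/2)$, and
put $K = |Rm|(y)$ and $t = r/2 - d(x,y)$. Then $K t^2 \geq \theta^2$, and
$|Rm| \leq 4K$ on $B(y,t/2)$. With $s = \theta/(2\sqrt{K}) \leq t/2$, we have
\begin{align*}
|Rm| \leq s^{-2} \mbox{ on } B(y,s), \qquad |Rm|(y) = \frac{\theta^2}{4s^2}.
\end{align*}
By Lemma \ref{bootstrap}, $|Rm| \geq \theta^2/(8s^2)$ on
$B(y, \theta^2 s/(8C_1))$. This ball lies in $\{\rho \geq r/2\}$, so
(\ref{lower}) gives
\begin{align*}
\int_{\{\rho \geq r/2\}} |Rm|^2 dV \geq c(v)\, \theta^{12}.
\end{align*}
Since $Rm \in L^2$, this bounds $r$ in terms of $\theta$, which proves
(\ref{decay}). Lemma \ref{bootstrap} with $s = \rho(x)/2$ now gives
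(\ref{higher}).
\end{proof}

\section{Volume growth}
\label{growth}

In this section $n \geq 3$, and we assume only (\ref{lower}) and
(\ref{decay}). On $X \setminus \{p\}$ define
\begin{align*}
\sigma = \log \rho, \qquad \hat{g} = \rho^{-2} g, \qquad
d\nu = \frac{\rho^{-n}\, dV}{Vol(S^{n-1})}.
\end{align*}
Both $\hat{g}$ and $\nu$ are unchanged when $g$ is rescaled. We write
$\hat{d}$ and $\hB$ for the distance and the open balls of $\hat{g}$. The
function $\sigma$ is $1$-Lipschitz for $\hat{d}$. Since
$B(x,\rho(x)/4) \subset \hB(x,1/2)$, condition (\ref{lower}) gives a constant
$c_0 > 0$ with
\begin{align}
\label{c0}
\nu(\hB(x,1/2)) \geq c_0 \quad \mbox{for all } x \neq p.
\end{align}
The model spaces are the annuli in flat cones
\begin{align*}
Y_\Gamma(I) = \{\xi \in \R^n \setminus \{0\} : \log|\xi| \in I\}/\Gamma,
\end{align*}
with $I$ an open interval and $\rho = |\xi|$. There $\hat{g}$ is the product
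metric on $I \times S^{n-1}/\Gamma$, and $\nu(Y_\Gamma(I)) = |I|/|\Gamma|$.

\subsection{Laplacian comparison}

\begin{lemma}
\label{defect}
There are a continuous function $\epsilon \geq 0$ on $X \setminus \{p\}$,
tending to $0$ at infinity, and a nonnegative Radon measure $m$ on
$X \setminus \{p\}$, such that
\begin{align}
\label{mdef}
\int \phi \, dm
= \int \big( \rho \langle \nabla \phi, \nabla \rho \rangle
+ \epsilon \phi \big) d\nu
\end{align}
for every Lipschitz function $\phi$ with compact support in
$X \setminus \{p\}$.
\end{lemma}
\begin{proof}
Let $x$ lie off the cut locus of $p$, let $r = \rho(x) > 0$, and let
$0 < \theta < 1$. Apply the second variation formula along the minimal
geodesic from $p$ to $x$, using parallel fields multiplied by a function which
vanishes on $[0,\theta r]$ and is linear on $[\theta r, r]$. This gives
\begin{align*}
r \Delta \rho(x) \leq \frac{n-1}{1-\theta}
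+ r^2 \sup_{\theta r \leq \rho \leq r} |Ric|.
\end{align*}
Since $\theta$ is arbitrary, (\ref{decay}) shows that
$\Delta \rho \leq (n - 1 + \epsilon)/\rho$ off the cut locus, for some
$\epsilon$ as in the statement. An upper bound of this kind for $\Delta\rho$
also holds in the sense of distributions \cite[Chapter I]{SY}. Testing it
against $\phi \rho^{1-n}$ shows that the right side of (\ref{mdef}) is
nonnegative when $\phi \geq 0$. It is therefore given by a Radon measure.
\end{proof}

For integers $j$, put
\begin{gather*}
T_j = \{j < \sigma < j+1\}, \qquad A_j = \{j < \sigma < j+2\},\\
a_j = \nu(T_j), \qquad \psi_j = \max\{1 - |\sigma - j - 1|, 0\}.
\end{gather*}
The level sets of $\sigma$ have zero volume, because $|\nabla \rho| = 1$
almost everywhere. Let $D$ be open and closed in $A_j$, and write
$D^- = D \cap T_j$ and $D^+ = D \cap T_{j+1}$. The function equal to $\psi_j$
on $D$ and to $0$ elsewhere is Lipschitz, so (\ref{mdef}) gives
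\begin{align}
\label{balance}
\nu(D^+) - \nu(D^-) = \int_D \epsilon \psi_j \, d\nu - \int_D \psi_j \, dm.
\end{align}
Thus $m$ measures the loss of volume from one shell to the next.

\subsection{Limits at infinity}

Let $j_i \to \infty$ be integers, and let $x_i$ be points with
$\sigma(x_i) - j_i$ bounded. Put $g_i = e^{-2j_i} g$. For each fixed
$\Lambda$, the metrics $g_i$ and $\hat{g}$ are uniformly equivalent on
$\hB(x_i,\Lambda)$. On these balls the curvature of $g_i$ tends to zero, and
its injectivity radius is bounded below. We apply the local form of the
Cheeger--Gromov compactness theorem (\cite{And90},
\cite[Chapter 11]{Petersen}) for $\Lambda = 1, 2, \dots$ and pass to a
diagonal subsequence. This yields a connected flat manifold $(N,g_\infty)$, a
point $x_\infty \in N$, and smooth embeddings $\Phi_i$ into $X$ of open sets
exhausting $N$, such that:
\begin{itemize}
\item $\Phi_i(x_\infty) = x_i$, and $\Phi_i^* g_i \to g_\infty$ in
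$C^{1,\alpha}_{loc}$, or in $C^\infty_{loc}$ if (\ref{higher}) holds;
\item for each $\Lambda$ there is a compact set $K \subset N$ with
$\hB(x_i,\Lambda) \subset \Phi_i(K)$ for all large $i$.
\end{itemize}
By the Arzel\`a--Ascoli theorem, we may also assume that
$e^{-j_i} \rho \circ \Phi_i$ converges locally uniformly to a positive
$1$-Lipschitz function $\rho_\infty$. We call $N$ a {\em limit at infinity},
and put $\sigma_\infty = \log \rho_\infty$.

We define $\hat{g}$ and $\nu$ on $N$ using $\rho_\infty$. Then $\hat{g}$ is
complete, and $\hat{d}$ and $\nu$ converge on compact sets. Limits of minimal
geodesics to $p$ show that every point of $N$ starts a unit speed curve along
which $\rho_\infty$ decreases at unit rate. Hence $|\nabla \rho_\infty| = 1$
almost everywhere, and the level sets of $\rho_\infty$ have zero volume. The
existence of these limits also gives constants $V(\Lambda)$ such that
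\begin{align}
\label{V}
\nu(\hB(x,\Lambda)) \leq V(\Lambda)
\quad \mbox{for all } x \in X \mbox{ with } \sigma(x) \geq 0.
\end{align}

\begin{lemma}
\label{cone}
Let $I \subset \R$ be an open interval of length at least $2$, and let
$\Omega$ be a component of $\sigma_\infty^{-1}(I)$. Suppose that
$m(\Phi_i(K)) \to 0$ for every compact $K \subset \Omega$. Then $\Omega$ is
isometric to some $Y_\Gamma(I)$, with $\rho_\infty = |\xi|$ and
$|\Gamma| \leq 1/c_0$.
\end{lemma}
\begin{proof}
The gradients of the rescaled distance functions converge weakly, and
(\ref{mdef}) is scale invariant. Passing to the limit in (\ref{mdef}), we find
that $\rho_\infty^{2-n}$ is weakly harmonic on $\Omega$. So $\rho_\infty$ is
smooth there, and $u = \rho_\infty^2/2$ satisfies $|\nabla u|^2 = 2u$ and
$\Delta u = n$. As $g_\infty$ is flat, Bochner's formula gives
\begin{align*}
|\nabla^2 u|^2 = \frac12 \Delta |\nabla u|^2 = n.
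\end{align*}
Together with $\Delta u = n$, this implies $\nabla^2 u = g_\infty$.

The flow of $\nabla u$ has unit $\hat{g}$-speed and increases $\sigma_\infty$
at unit rate. By completeness, it exists as long as $\sigma_\infty$ stays in
$I$. It therefore identifies $\Omega$ with $I \times \Sigma$, where
$g_\infty = d\rho_\infty^2 + \rho_\infty^2 h$ and $(\Sigma,h)$ is complete and
connected. Flatness of $g_\infty$ means that $h$ has constant curvature $1$.
Since $\dim \Sigma \geq 2$, we conclude that $\Sigma = S^{n-1}/\Gamma$.
Finally, (\ref{c0}) passes to the limit and gives $c_0 \leq 1/|\Gamma|$.
\end{proof}

\subsection{Necks}

\begin{definition}
A {\em neck} of $A_j$ is a set $D$ such that, for some point $z$ with
$\sigma(z) = j+1$,
\begin{align*}
D = A_j \cap \hB(z,4) = A_j \cap \hB(z,12).
\end{align*}
\end{definition}

By the triangle inequality, a neck satisfies
\begin{align}
\label{neck}
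D = A_j \cap \hB(y,8) \quad \mbox{for every } y \in D.
\end{align}
Hence the necks of $A_j$ are pairwise disjoint, finite in number, and open and
closed in $A_j$.

The next lemma says that a definite amount of volume is lost near any point
which is not in a neck.

\begin{lemma}
\label{loss}
There is an integer $\Lambda \geq 8$ with the following property. If
$j \geq \Lambda$ and $x \in A_j$ lies in no neck of $A_j$, then
$m(\hB(x,\Lambda)) \geq 1/\Lambda$.
\end{lemma}
\begin{proof}
Otherwise there are $j_i \geq i$ and points $x_i \in A_{j_i}$, lying in no
neck of $A_{j_i}$, with $m(\hB(x_i,i)) < 1/i$. By Lemma \ref{cone}, a limit at
infinity is a whole cone $Y_\Gamma(\R)$. For large $i$, the image under
$\Phi_i$ of a fixed radial segment through $x_\infty$ contains a point $z_i$
with $\sigma(z_i) = j_i + 1$. In the cylinder $\R \times S^{n-1}/\Gamma$, two
points whose heights differ by at most $1$ are at distance at most
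$\sqrt{1 + \pi^2} < 4$. So for large $i$ in our subsequence, $\hB(z_i,4)$
contains both $x_i$ and $A_{j_i} \cap \hB(z_i,12)$. Then $x_i$ lies in a neck,
a contradiction.
\end{proof}

Let $Q$ be the set of numbers in $(0,V(4)]$ which are sums of fractions $1/k$,
with $k$ a positive integer and $k \leq 1/c_0$. This is a finite set. Volume
can increase across a distant neck only if it is close to $Q$:

\begin{lemma}
\label{quantum}
Let $D_i$ be a neck of $A_{j_i}$, where $j_i \to \infty$, and suppose that
$\nu(D_i^+) \geq \nu(D_i^-)$. Then along a subsequence, $\nu(D_i^+)$ and
$\nu(D_i^-)$ converge to the same element of $Q$.
\end{lemma}
\begin{proof}
Take a limit at infinity based at the centers $z_i$ of the necks. No point of
$\{0 < \sigma_\infty < 2\}$ has $\hat{d}$-distance from $z_\infty$ strictly
between $4$ and $12$. Hence
\begin{align*}
D_\infty = \{0 < \sigma_\infty < 2\} \cap \hB(z_\infty,8)
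\end{align*}
is a nonempty union of components of $\{0 < \sigma_\infty < 2\}$. Each compact
subset of $D_\infty$ is mapped into $D_i$ for large $i$. Since the level sets
of $\sigma_\infty$ have zero volume, $\nu(D_i^\pm) \to \nu(D_\infty^\pm)$,
where $D_\infty^-$ and $D_\infty^+$ are the parts of $D_\infty$ below and above
the level $1$. By (\ref{balance}) and (\ref{V}),
\begin{align*}
\int_{D_i} \psi_{j_i} \, dm \leq V(4) \sup_{D_i} \epsilon \to 0.
\end{align*}
So Lemma \ref{cone} applies to every component of $D_\infty$. Each component
contributes the same number $1/|\Gamma|$ to $\nu(D_\infty^-)$ and to
$\nu(D_\infty^+)$, and the total is at most $V(4)$.
\end{proof}

\subsection{Completion of the volume estimate}

\begin{proposition}
\label{converge}
The sequence $a_j$ has a finite limit as $j \to \infty$.
\end{proposition}
\begin{proof}
Take $\Lambda$ from Lemma \ref{loss}, put $L = 3\Lambda + 2$, and fix
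$\delta > 0$ with
\begin{align}
\label{delta}
4 \delta \Lambda V(2\Lambda) \leq 1, \qquad (8L+1)\delta < 1.
\end{align}

\noindent{\em Rounding.}
Choose pairwise disjoint open intervals $J_c \ni c$, for $c \in Q$, so short
that $|c - t| \leq \delta t$ on $J_c$. For $t \geq 0$, let $[t] = c$ if
$t \in J_c$, and let $[t] = t$ if $t$ lies in none of the intervals. Then
$[t]$ is nondecreasing in $t$, and $|[t] - t| \leq \delta t$.

There is $j_\delta \geq \Lambda$ such that, for $j \geq j_\delta$, we have
$\epsilon \leq \delta$ on $A_j$ and
\begin{align}
\label{monotone}
[\nu(D^+)] \leq [\nu(D^-)] \quad \mbox{for every neck } D \mbox{ of } A_j.
\end{align}
Indeed, (\ref{monotone}) is clear if $\nu(D^+) \leq \nu(D^-)$. In the other
case, Lemma \ref{quantum} places both volumes in the same $J_c$ once $j$ is
large.

For $y \in T_j$ put $w(y) = \nu(T_j \cap \hB(y,8)) > 0$, and define the
rounded volume of $T_j$ by
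\begin{align*}
b_j = \int_{T_j} \frac{[w]}{w} \, d\nu.
\end{align*}
The integrand lies within $\delta$ of $1$, so $|b_j - a_j| \leq \delta a_j$.
If $D$ is a neck of $A_j$, then $w = \nu(D^\pm)$ on $D^\pm$ by (\ref{neck}).
Thus $D$ contributes exactly $[\nu(D^+)] - [\nu(D^-)] \leq 0$ to
$b_{j+1} - b_j$, for $j \geq j_\delta$.

\medskip
\noindent{\em The remainder.}
Let $Z$ be the set of points which, for some $j \geq \Lambda$, lie in $A_j$
but in no neck of $A_j$. Choose a maximal subset $Z_0 \subset Z$ with mutual
$\hat{d}$-distances at least $2\Lambda$. The balls $\hB(z,\Lambda)$,
$z \in Z_0$, are disjoint, and each has $m$-measure at least $1/\Lambda$. Let
$U$ be their union. For $j \geq \Lambda$, let $R_j$ be what remains of $A_j$
after removing the necks which are disjoint from $U$. Then $R_j$ is open and
closed in $A_j$, and
\begin{align}
\label{cover}
A_j \cap U \subset R_j \subset \bigcup_{z \in Z_0} \hB(z,2\Lambda).
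\end{align}
The second inclusion holds because a point of $R_j$ lies either in $Z$ or in a
neck meeting $U$, and $\Lambda + 8 \leq 2\Lambda$.

Discarding the removed necks and applying (\ref{balance}) to $R_j$, we obtain
for $j \geq j_\delta$
\begin{align}
\label{step}
\begin{split}
b_{j+1} - b_j &\leq \nu(R_j^+) - \nu(R_j^-) + \delta \nu(R_j)\\
&\leq 2\delta \nu(R_j) - \int_{R_j} \psi_j \, dm.
\end{split}
\end{align}

\noindent{\em Counting.}
Fix $l \geq k \geq j_\delta$, and put $M = \max_{k \leq j \leq l} a_j$. Let
$P$ be the number of points $z \in Z_0$ for which $\hB(z,\Lambda)$ is
contained in $\{k+1 \leq \sigma \leq l\}$. On that region
$\sum_{j=k}^{l-1} \psi_j = 1$, so the first inclusion in (\ref{cover}) gives
\begin{align}
\label{count1}
\sum_{j=k}^{l-1} \int_{R_j} \psi_j \, dm \geq \frac{P}{\Lambda}.
\end{align}
If $k + L \leq j \leq l - L$, then every $z \in Z_0$ for which
$\hB(z,2\Lambda)$ meets $A_j$ is one of these $P$ points, because $\sigma$ is
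$1$-Lipschitz. No point of $X$ lies in more than two of the $A_j$. There are
at most $2L$ other indices $j$ in $[k,l-1]$, and for these
$\nu(R_j) \leq a_j + a_{j+1} \leq 2M$. The second inclusion in (\ref{cover})
therefore gives
\begin{align}
\label{count2}
\sum_{j=k}^{l-1} \nu(R_j) \leq 2V(2\Lambda) P + 4LM.
\end{align}
Now sum (\ref{step}) and insert (\ref{count1}) and (\ref{count2}). By
(\ref{delta}) the coefficient of $P$ is nonpositive, so
$b_l - b_k \leq 8\delta L M$. Hence
\begin{align*}
(1-\delta) a_l \leq (1+\delta) a_k + 8\delta L M.
\end{align*}
Apply this with $l$ replaced by an index in $[k,l]$ at which the maximum $M$
is attained. We conclude that
\begin{align*}
a_l \leq M \leq \frac{1+\delta}{1 - (8L+1)\delta} \, a_k
\quad \mbox{whenever } l \geq k \geq j_\delta.
\end{align*}
In particular $a_j$ is bounded as $j \to \infty$. Since $L$ does not depend on
$\delta$, letting $l \to \infty$, then $k \to \infty$, and then $\delta \to 0$
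gives $\limsup a_j \leq \liminf a_j$.
\end{proof}

\begin{corollary}
\label{allcones}
There is a constant $C$ with $Vol(B(p,r)) \leq C r^n$ for all $r > 0$. Every
limit at infinity is a cone $Y_\Gamma(\R)$, with $\rho_\infty = |\xi|$ and
$|\Gamma| \leq 1/c_0$.
\end{corollary}
\begin{proof}
For large $r$, the volume bound follows by summing the inequalities
$Vol(T_j) \leq Vol(S^{n-1}) e^{n(j+1)} a_j$, and for bounded $r$ it is clear.
Taking $D = A_j$ in (\ref{balance}), we get
\begin{align*}
\int \psi_j \, dm = a_j - a_{j+1} + o(1)(a_j + a_{j+1}) \to 0.
\end{align*}
Since $\sum_j \psi_j = 1$, it follows that $m(\{|\sigma - j| \leq t\}) \to 0$
for each fixed $t$. So Lemma \ref{cone} applies to every limit at infinity,
with $I = \R$.
\end{proof}

\section{Asymptotically locally Euclidean ends}
\label{ends}

\begin{proof}[Proof of Theorem \ref{volume}]
The volume bound is contained in Corollary \ref{allcones}, and it remains to
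construct the coordinates. Let $g_0$ be the flat metric on the model cones.
Norms below are scale invariant and are taken with respect to $g_0$. If
(\ref{higher}) holds, each H\"older norm may be replaced by every $C^k$ norm.

By Corollary \ref{allcones} and compactness, for every large integer $j$, each
point of $\{\sigma = j\}$ lies in the image of an embedding
\begin{align*}
\Phi_j : Y_{\Gamma_j}(j-3,j+3) \to X, \qquad |\Gamma_j| \leq 1/c_0,
\end{align*}
for which $\Vert \Phi_j^* g - g_0 \Vert_{C^{1,\alpha}}$ and
$\sup |\sigma \circ \Phi_j - \log|\xi||$ tend to $0$ as $j \to \infty$,
uniformly in the point. We call $\Phi_j$ a {\em chart of level $j$}. The
intersection of its image with $\{|\sigma - j| \leq 5/2\}$ is compact and
relatively open. So the image contains every connected subset of
$\{|\sigma - j| \leq 5/2\}$ which it meets.

Fix a large integer $j_0$, a point $x$ with $\sigma(x) = j_0$, and a chart
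$\Phi_{j_0}$ through $x$. Given $\Phi_j$, choose a chart $\Phi_{j+1}$ of level
$j+1$ whose image meets $\Phi_j(Y_{\Gamma_j}(j-1,j+2))$. The image then
contains this set, so the embedding $F_j = \Phi_{j+1}^{-1} \circ \Phi_j$ is
defined on $Y_{\Gamma_j}(j-1,j+2)$.

The map $F_j$ almost preserves $|\xi|$, and it is an isometry between two
metrics close to $g_0$. By the transformation law for Christoffel symbols, its
second derivatives are small in $C^{\alpha}$. Only finitely many conjugacy
classes of groups $\Gamma_j$ occur. Hence, after rescaling, any sequence of
such maps with $j \to \infty$ has a subsequence converging in
$C^{2,\alpha}_{loc}$ to an injective local isometry which preserves $|\xi|$.
The limit maps a cross-section of one cone isometrically onto a cross-section
of the other, so it extends to an isometry of the cones. Thus, on
$Y_{\Gamma_j}(j - \frac12, j + \frac32)$, the map $F_j$ is close to an
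isometry of cones, with an error tending uniformly to $0$ as $j \to \infty$.
At each step we compose $\Phi_{j+1}$ with this isometry. Then all the
$\Gamma_j$ equal one group $\Gamma$, and
\begin{align*}
F_j(\xi) = \xi + w_j(\xi),
\end{align*}
where $w_j$ is $\Gamma$-equivariant and tends to $0$ in $C^{2,\alpha}$.

Let $\chi$ be a smooth function equal to $1$ on $(-\infty,\frac14]$ and to $0$
on $[\frac34,\infty)$. For $j \geq j_0$ define
\begin{align*}
\Phi(\xi) = \Phi_{j+1}\big( \xi + \chi(\log|\xi| - j)\, w_j(\xi) \big)
\quad \mbox{on } Y_\Gamma(j - \tfrac14, j + \tfrac54).
\end{align*}
The formulas for $j$ and $j+1$ both equal $\Phi_{j+1}$ on their common domain.
So $\Phi$ is a smooth map on $Y_\Gamma(j_0 - \frac14,\infty)$. Both
$\Phi^* g - g_0$ and $\sigma \circ \Phi - \log|\xi|$ tend to $0$ at infinity,
in the same norms as for the charts. If $j_0$ is large, each of the formulas
defines an embedding, and $|\sigma \circ \Phi - \log|\xi|| < 1/8$ everywhere.
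Two points with the same image then lie in the domain of a single formula.
Hence $\Phi$ is an embedding.

The image $E$ of $\Phi$ is open and contains $x$, and
$E \cap \{\sigma \geq j_0\}$ is closed. So $E$ contains every connected subset
of $\{\sigma \geq j_0\}$ which it meets. Finitely many such images cover the
compact set $\{\sigma = j_0\}$. Following minimal geodesics to $p$, we see
that they cover all of $\{\sigma \geq j_0\}$. Choose a minimal subfamily whose
union has bounded complement. If the tail $\Phi(Y_\Gamma(j_0+1,\infty))$ of
one member met another member, it would be contained in it, contrary to
minimality. The tails are therefore disjoint, and their union has compact
complement. They are the required ALE ends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{sobolev} gives (\ref{lower}), and Proposition \ref{curvature} gives
(\ref{decay}) and (\ref{higher}). Theorem \ref{volume} then yields the volume
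bound and finitely many ends, each satisfying (\ref{ale}). In the coordinates
just constructed $|\xi|/\rho \to 1$, so (\ref{ale}) implies (\ref{alldecay}).
\end{proof}

\begin{thebibliography}{BKN89}

\bibitem[AV12]{AV}
A.~Ache and J.~Viaclovsky,
\emph{Obstruction-flat asymptotically locally Euclidean metrics},
Geom. Funct. Anal. \textbf{22} (2012), 832--877.

\bibitem[And89]{And89}
M.~T. Anderson,
\emph{Ricci curvature bounds and Einstein metrics on compact manifolds},
J. Amer. Math. Soc. \textbf{2} (1989), 455--490.

\bibitem[And90]{And90}
M.~T. Anderson,
\emph{Convergence and rigidity of manifolds under Ricci curvature bounds},
Invent. Math. \textbf{102} (1990), 429--445.

\bibitem[And05]{And05}
M.~T. Anderson,
\emph{Orbifold compactness for spaces of Riemannian metrics and applications},
Math. Ann. \textbf{331} (2005), 739--778; arXiv:math/0312111.

\bibitem[BKN89]{BKN}
S.~Bando, A.~Kasue, and H.~Nakajima,
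\emph{On a construction of coordinates at infinity on manifolds with fast
curvature decay and maximal volume growth},
Invent. Math. \textbf{97} (1989), 313--349.

\bibitem[Bes87]{Besse}
A.~L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[Car10]{Car10}
G.~Carron,
\emph{Some old and new results about rigidity of critical metric},
arXiv:1012.0685.

\bibitem[Car20]{Car20}
G.~Carron,
\emph{Euclidean volume growth for complete Riemannian manifolds},
arXiv:2003.04009.

\bibitem[CC96]{CC}
J.~Cheeger and T.~H. Colding,
\emph{Lower bounds on Ricci curvature and the almost rigidity of warped
products}, Ann. of Math. \textbf{144} (1996), 189--237.

\bibitem[CGT82]{CGT}
J.~Cheeger, M.~Gromov, and M.~Taylor,
\emph{Finite propagation speed, kernel estimates for functions of the Laplace
operator, and the geometry of complete Riemannian manifolds},
J. Differential Geom. \textbf{17} (1982), 15--53.

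\bibitem[Heb96]{Hebey}
E.~Hebey, \emph{Sobolev spaces on Riemannian manifolds},
Lecture Notes in Math. 1635, Springer, 1996.

\bibitem[JK82]{JK}
J.~Jost and H.~Karcher,
\emph{Geometrische Methoden zur Gewinnung von a-priori-Schranken f\"ur
harmonische Abbildungen}, Manuscripta Math. \textbf{40} (1982), 27--77.

\bibitem[Pet16]{Petersen}
P.~Petersen, \emph{Riemannian geometry}, third edition, Springer, 2016.

\bibitem[SY94]{SY}
R.~Schoen and S.-T. Yau, \emph{Lectures on differential geometry},
International Press, 1994.

\bibitem[Str10]{Streets}
J.~Streets,
\emph{Asymptotic curvature decay and removal of singularities of Bach-flat
metrics}, Trans. Amer. Math. Soc. \textbf{362} (2010), 1301--1324.

\bibitem[Tia90]{Tian}
G.~Tian,
\emph{On Calabi's conjecture for complex surfaces with positive first Chern
class}, Invent. Math. \textbf{101} (1990), 101--172.

\bibitem[TV05]{TV05}
G.~Tian and J.~Viaclovsky,
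\emph{Bach-flat asymptotically locally Euclidean metrics},
Invent. Math. \textbf{160} (2005), 357--415; arXiv:math/0310302.

\bibitem[TV08]{TV08}
G.~Tian and J.~Viaclovsky,
\emph{Volume growth, curvature decay, and critical metrics},
Comment. Math. Helv. \textbf{83} (2008), 889--911.

\end{thebibliography}
\end{document}
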